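\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcounter{condition}
\renewcommand{\thecondition}{C\arabic{condition}}
\newenvironment{Condition}{\begin{trivlist}\refstepcounter{condition}\item[\hskip\labelsep\textbf{Condition~\thecondition.}]\itshape}{\end{trivlist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
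\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}

\title{On the Strong Feller Property and Pathwise Uniqueness for Stochastic Delay Equations with Critical Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\begin{center}\textbf{Abstract}\end{center}
We study stochastic delay equations whose drift has a functional part and a singular part in $L^q_tL^p_x$, including the critical case $d/p+2/q=1$. For diffusion coefficients of vanishing mean oscillation, the law of the solution segment depends continuously on the initial segment in total variation. If the functional drift is H\"older continuous of order $\theta<1$, so is the law. For Sobolev diffusion coefficients, we prove strong well-posedness and an $L^1$ form of the strong Feller property when the functional drift has an Osgood modulus. Every other concave modulus admits an equation without strong solution. The main tool is an estimate for Zvonkin's transformation along trajectories, which remains valid when the transformation is not Lipschitz.
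\end{abstract}

\section{Introduction}
This paper is concerned with the dependence on the initial segment for the stochastic delay differential equation
\begin{equation}\label{eq}
\begin{aligned}
\mathrm{d}X^x(t)&=B(t,X^x_t)\dd t+b(t,X^x(t))\dd t+\sigma(t,X^x(t))\dd W(t),\\
X^x_0&=x.
\end{aligned}
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion and all coefficients are Borel measurable. The matrix $\sigma$ is bounded and uniformly elliptic, the functional $B$ grows at most linearly, and $b\in L^q_{loc}(\R_{\geq0};L^p(\R^d))$ with
\begin{equation}\label{pq}
\frac dp+\frac2q\leq1,\qquad 2<p,q<\infty.
\end{equation}
Equality in \eqref{pq} is the critical case, in which the norm of $b$ is invariant under Brownian scaling.

For $B\equiv0$ and strict inequality, strong well-posedness is due to Krylov and R\"ockner \cite{KR} and, for Sobolev $\sigma$, to Zhang \cite{Zhang}. This theory builds on the transformation of Zvonkin \cite{Zvonkin}, which Nam \cite{Nam} carried to the critical line under a Lorentz condition in time. For critical Lebesgue drifts the transformation need not be Lipschitz, and strong solutions have been constructed by other means. R\"ockner and Zhao \cite{RZ} treated additive noise, Krylov \cite{KrylovMorrey} treated Morrey coefficients, and Luo and Zhao \cite{LZ} treated form-bounded ones. Their general uniqueness statements concern solutions that satisfy a Krylov-type estimate. None of these works allows a delay.

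For delay equations with regular coefficients, the strong Feller property on the space of segments was studied by Rei\ss, Riedle and van Gaans \cite{RRG}. It also follows from the Harnack-type inequalities of Es-Sarhir, von Renesse and Scheutzow \cite{ERS} and of Wang and Yuan \cite{WY}. Bachmann \cite{B1} and Huang \cite{Huang} proved strong well-posedness for subcritical $b$ and Lipschitz $B$. Wang, Yuan and Zhao \cite{WYZ} considered singular equations with infinite memory.

Our starting point is Theorem 1.6 of Bachmann \cite{B2}. It assumes strict inequality in \eqref{pq}, Lipschitz $\sigma$, and a strictly sublinear $B$ that is continuous during the first delay interval. It asserts weak well-posedness and the strong Feller property and, if $B$ is Lipschitz, strong well-posedness and an $L^1$ form of that property. After Theorem 3.9 of \cite{B2} it is asked whether Sobolev regularity of $\sigma$ suffices. The sequel \cite{B3} admits locally unbounded functional drifts, still with Lipschitz $\sigma$ and subcritical integrability.

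We reach the critical line and answer that question. For the strong Feller property, $\sigma$ need not even be continuous, and we obtain the stronger conclusion of continuity in total variation, with a rate. For strong solutions, we replace the Lipschitz condition on $B$ by Osgood's condition and show that the latter is optimal.

\begin{Notation}
The delay $r>0$ is fixed, $\Co:=C([-r,0],\R^d)$ carries the supremum norm, and $X_t(s):=X(t+s)$ for $s\in[-r,0]$. By $B_b(\Co)$ we mean the bounded Borel functions. We put $\norm{\mu-\mu'}_{TV}:=\sup_A\abs{\mu(A)-\mu'(A)}$ and write $\osc_I\omega$ for the diameter of $\omega(I)$.
\end{Notation}
\begin{Notation}
For an interval $I=[t_-,t_+]$ of length $\abs I$, the norm of $L^q_p(I):=L^q(I;L^p(\R^d))$ is denoted by $\norm\cdot_{p,q,I}$. The space $H^q_{2,p}(I)$ consists of all $v$ with $v,\nabla v,\nabla^2v,\partial_tv\in L^q_p(I)$. We set
\[
a:=\sigma\sigma^\top,\qquad L:=\tfrac12\sum_{i,j}a^{ij}\partial_i\partial_j+b\cdot\nabla.
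\]
\end{Notation}
\begin{Definition}
A weak solution $X$ of \eqref{eq} is \emph{admissible} if $\int_\eps^T\abs{b(t,X(t))}^2\dd t<\infty$ almost surely for all $0<\eps<T$.
\end{Definition}

Each of the following conditions is required for every $T>0$ and all $t\in[0,T]$, with bounds that may depend on $T$.
\begin{Condition}\label{Cb}
$b\in L^q_p([0,T])$, where $p,q$ satisfy \eqref{pq}.
\end{Condition}
\begin{Condition}\label{Csigma}
$C_\sigma^{-1}\mathrm{Id}\leq a(t,z)\leq C_\sigma\mathrm{Id}$ for all $z$. Moreover, with $U$ ranging over the balls of radius at most $\lambda$,
\[
\lim_{\lambda\to0}\ \sup_{t\leq T,\,U}\ \frac1{\abs U^2}\int_U\int_U\norm{a(t,z)-a(t,z')}\dd z\dd z'=0.
\]
\end{Condition}
\begin{Condition}\label{Cgrowth}
$\abs{B(t,x)}\leq C_B(1+\norm x_\infty)$ for all $x\in\Co$.
\end{Condition}
\begin{Condition}\label{Ccont}
If $t<r$, then $B(t,\cdot)$ is continuous.
\end{Condition}
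\begin{Condition}\label{Cstrong}
There are a constant $C$, a nonnegative Borel function $h\in L^q_p([0,T])$ and a continuous nondecreasing function $\rho$, with $\rho(0)=0$, $\rho>0$ on $(0,\infty)$ and $\int_0^1\mathrm{d}u/\rho(u)=\infty$, such that
\begin{align*}
\norm{\sigma(t,z)-\sigma(t,z')}&\leq\abs{z-z'}\big(C+h(t,z)+h(t,z')\big),&&z,z'\in\R^d,\\
\abs{B(t,x)-B(t,y)}&\leq\rho(\norm{x-y}_\infty),&&x,y\in\Co.
\end{align*}
\end{Condition}
The oscillation condition in \eqref{Csigma} holds if $\sigma$ is uniformly continuous in space, uniformly in time. By Lemma \ref{HL}, the first inequality of \eqref{Cstrong} holds if $\sigma$ is continuous in space and $\abs{\nabla\sigma}\in L^q_p+L^\infty$.

\begin{Theorem}\label{main}
Assume \eqref{Cb}, \eqref{Csigma} and \eqref{Cgrowth}. For every $x\in\Co$, equation \eqref{eq} has a global admissible weak solution, and all such solutions have the same law. Let $t>r$ and let $\mu^x_t$ be the law of $X^x_t$.
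\begin{enumerate}
\item[(a)] If $y_n\to x$ and $\mu^{y_n}_t\to\mu^x_t$ weakly, then $\int f\dd\mu^{y_n}_t\to\int f\dd\mu^x_t$ for all $f\in B_b(\Co)$.
\item[(b)] Under \eqref{Ccont}, one has $\lim_{y\to x}\norm{\mu^y_t-\mu^x_t}_{TV}=0$.
\item[(c)] Let $0<\theta<1$ and suppose that, for some $C_\theta$,
\[
\abs{B(s,x)-B(s,y)}\leq C_\theta\big(\norm{x-y}_\infty^\theta+\norm{x-y}_\infty\big),\qquad s<r,\ x,y\in\Co.
\]
Then for all $R$ and $T$ there is a constant $C$ such that
\[
\norm{\mu^y_t-\mu^x_t}_{TV}\leq C\left(\frac{\norm{x-y}_\infty}{\sqrt{t-r}}\right)^{\theta},\qquad r<t\leq T,\ \norm x_\infty,\norm y_\infty\leq R.
\]
\item[(d)] Under \eqref{Cstrong}, admissible solutions are pathwise unique and strong. As $y\to x$, $X^y\to X^x$ locally uniformly in probability, and
\[
\lim_{y\to x}\E\abs{f(X^y_t)-f(X^x_t)}=0\qquad\forall f\in B_b(\Co).
\]
\end{enumerate}
\end{Theorem}

The modulus in \eqref{Cstrong} cannot be weakened, even for additive noise.
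\begin{Theorem}\label{osgood}
Let $\rho$ be continuous, concave and nondecreasing, with $\rho(0)=0$ and $\int_0^1\mathrm{d}u/\rho(u)<\infty$. Let $d=1$, $b\equiv0$ and $\sigma\equiv1$. There is a bounded, jointly continuous $B$ with $\abs{B(t,x)-B(t,y)}\leq\rho(\norm{x-y}_\infty)$ such that \eqref{eq} has no strong solution, whatever the initial segment.
\end{Theorem}

Part (d) of Theorem \ref{main} rests on the next estimate, which replaces the usual global Lipschitz bound for Zvonkin's transformation.
\begin{Theorem}\label{key}
Assume \eqref{Cb} with $d/p+2/q=1$, and \eqref{Csigma}. Let $I\subset[0,T]$ satisfy $\abs I\leq t_-$, and let $u_I$ be the solution of $\partial_tu+Lu+b=0$, $u(t_+)=0$, given by Lemma \ref{PDE}. There is a lower semicontinuous $\Lambda_I:I\times\R^d\to[0,\infty]$ such that
\begin{equation}\label{lip}
\abs{u_I(t,z)-u_I(t,z')}\leq\abs{z-z'}\big(\Lambda_I(t,z)+\Lambda_I(t,z')\big)
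\end{equation}
everywhere, and $\norm{\nabla u_I(t,\cdot)}_{op}\leq\Lambda_I(t,\cdot)$ for almost every $t$. Every admissible solution $M$ of \eqref{eq} with $B\equiv0$ satisfies
\begin{equation}\label{keyest}
\E\sup_{t\in I}\Lambda_I(t,M(t))^{2q}\leq C\norm b_{p,q,I}^{2q},
\end{equation}
where $C$ depends neither on $I$ nor on the initial value.
\end{Theorem}

\begin{Remark}
Under the hypotheses of \cite{B2}, every weak solution is admissible, by the Girsanov representation in \cite[Theorem 3.5]{B2}. The restriction $p>2$ is automatic for $d\geq2$. For $d=1$ it is not stated in \cite{B2}, but it is used there when Lemma 3.3 is applied to $\abs b^2$. With this understanding, Theorem \ref{main} contains \cite[Theorem 1.6]{B2}. In the critical case we claim uniqueness only among admissible solutions. We do not treat the locally unbounded functionals of \cite{B3}.
\end{Remark}
\begin{Remark}
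Subsection \ref{examples} shows that the exponent in (c) is optimal and that uniqueness in law can fail when $d/p+2/q>1$. At the endpoint $(p,q)=(d,\infty)$, $d\geq2$, strong existence fails already for $B\equiv0$, see \cite{LZ}. The example $B(t,x)=\sgn x(-r)$ from \cite{B2} shows that \eqref{Ccont} cannot be dropped from (b). By (a), a discontinuous $B$ can destroy the strong Feller property only by destroying the Feller property.
\end{Remark}

\section{Diffusions with Critical Drift and Examples}
Except in subsection \ref{examples}, we assume \eqref{Cb} and \eqref{Csigma} and fix $T>0$. After decreasing $q$, we may suppose that $d/p+2/q=1$. Constants may depend on $T$, on the coefficients and on auxiliary exponents, but not on the interval $I\subset[0,T]$ or on the starting point. Given auxiliary exponents $p',q'\in(1,\infty)$, we write
\[
\nu:=2-\frac d{p'}-\frac2{q'}.
\]

\subsection{Preliminaries}
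A function $v\in H^{q'}_{2,p'}(I)$ with $v(t_+)=0$ satisfies
\begin{equation}\label{duhamel}
v(t)=\int_t^{t_+}e^{(s-t)\Delta}g(s)\dd s,\qquad g:=-\partial_tv-\Delta v.
\end{equation}
If $\nu>0$, the heat kernel bounds and H\"older's inequality show that $v$ is continuous and that, for $0<\alpha<\nu\wedge1$,
\begin{equation}\label{emb}
\norm v_\infty\leq C\abs I^{\nu/2}\norm v_{H^{q'}_{2,p'}(I)},\qquad
\frac{\abs{v(t,z)-v(t,z')}}{\abs{z-z'}^\alpha}\leq C\abs I^{(\nu-\alpha)/2}\norm v_{H^{q'}_{2,p'}(I)}.
\end{equation}

\begin{Lemma}\label{PDE}
Let $1<p'\leq p$, $1<q'<q$ and $f\in L^{q'}_{p'}(I)$. The problem $\partial_tv+Lv+f=0$, $v(t_+)=0$, has a unique solution $v=G_If\in H^{q'}_{2,p'}(I)$, and
\[
\norm{G_If}_{H^{q'}_{2,p'}(I)}\leq C\norm f_{p',q',I}.
\]
If $f$ belongs to several of these spaces, the solutions coincide. The same constant works for every drift $b'$ with $\abs{b'}\leq\abs b$.
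\end{Lemma}
\begin{proof}
Let $1/p''=1/p'-1/p$ and $1/q''=1/q'-1/q$. The norm of $\nabla e^{s\Delta}:L^{p'}\to L^{p''}$ is at most $Cs^{-1/2-d/(2p)}=Cs^{-1+1/q}$. So \eqref{duhamel} and the Hardy--Littlewood--Sobolev inequality in time bound $\nabla v$ in $L^{q''}_{p''}$. By H\"older's inequality, for $J=[s,s']\subset I$ and $v(t_+)=0$,
\[
\norm{b\cdot\nabla v}_{p',q',J}\leq C\norm b_{p,q,J}\norm v_{H^{q'}_{2,p'}([s,t_+])}.
\]
Since $q<\infty$, we can split $[0,T]$ into finitely many intervals on which the norm of $b$ is as small as we wish. Starting from $t_+$, apply Theorem \ref{DK} on $[s,t_+]$, where $s$ runs backwards through the partition. At each step the contribution of $b\cdot\nabla v$ from the newest interval can be absorbed, and the rest has already been estimated. This gives the a-priori bound, uniformly for the operators $(1-\vartheta)\Delta+\vartheta L$, $0\leq\vartheta\leq1$. The method of continuity, applied in the intersection of the spaces in question, gives existence and consistency.
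\end{proof}

\begin{Lemma}\label{ito}
Let $\mathrm{d}X=\beta(t)\dd t+\sigma(t,X(t))\dd W$ on $I$, with $\int_I\abs\beta^2\dd t<\infty$ almost surely. Then It\^o's formula holds for $v(t,X(t))$ for every $v\in H^2_{2,p}(I)$.
\end{Lemma}
\begin{proof}
Suppose first that $\beta$ vanishes up to a stopping time $\tau\leq t_+$. For $f\in C_c^\infty$, the solution $w$ of Theorem \ref{DK} belongs to $H^{d+1}_{2,d+1}\cap H^2_{2,p}$. Theorem \ref{Krylov} and \eqref{emb} give
\[
\Big|\E\int_{t_-}^\tau f(t,X(t))\dd t\Big|\leq2\norm w_\infty\leq C\norm f_{p,2,I}.
\]
By duality this extends to all $f\in L^2_p(I)$. In general, an equivalent change of measure removes $\beta$ up to the time at which $\int\abs\beta^2\dd t$ reaches $n$. Hence $\int_I\abs{f_k(t,X(t))}\dd t\to0$ in probability whenever $f_k\to0$ in $L^2_p(I)$.

Now let smooth functions $v_k$ converge to $v$ in $H^2_{2,p}(I)$. Since $p>d$, they converge uniformly and $\int_I\norm{\nabla(v_k-v)(t)}_\infty^2\dd t\to0$. Thus every term of It\^o's formula for $v_k$ converges in probability.
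\end{proof}

We write $\omega$ for the canonical process on path space.

\begin{Proposition}\label{markov}
There is a measurable Markov family of laws $P_{s,z}$ on $C([s,T],\R^d)$ with the following properties. Each $P_{s,z}$ is the law of a weak solution of
\[
\mathrm{d}M=b(t,M(t))\dd t+\sigma(t,M(t))\dd W,\qquad M(s)=z,
\]
with $\int_{s+\eps}^T\abs{b(t,M(t))}^2\dd t<\infty$ almost surely for all $\eps>0$. Moreover:
\begin{enumerate}
\item[(i)] Let $\mathrm{d}X=\beta(t)\dd t+\sigma(t,X(t))\dd W$, $X(s)=z$. Suppose that $\beta$ is almost surely square integrable on each $[s+\eps,T]$ and equals $b(t,X(t))$ until the exit time $\tau$ of $X$ from a ball. Then $X(\cdot\wedge\tau)$ has the law of the correspondingly stopped canonical process under $P_{s,z}$.
\item[(ii)] $E_{s,z}\int_s^tf(u,\omega(u))\dd u=G_{[s,t]}f(s,z)$ for $f\in L^{q'}_p([s,t])$, $2\leq q'<q$.
\item[(iii)] There is $c>0$ with $E_{s,z}\exp\big(c(\osc_I\omega)^2/\abs I\big)\leq2$ for all $I\subset[s,T]$.
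\item[(iv)] If $\abs I\leq t_--s$, $p'\in\{p/2,p\}$ and $1<q'<q$, then, whatever the sign of $\nu$,
\[
E_{s,z}\int_I\abs{f(t,\omega(t))}\dd t\leq C\abs I^{\nu/2}\norm f_{p',q',I}.
\]
\end{enumerate}
\end{Proposition}
\begin{proof}
\emph{Step 1: bounded drift.} Let $M$ be a weak solution with drift $b_n:=b\1_{\abs b\leq n}$, which exists by Theorem \ref{Krylov}. In this step $G$ refers to $b_n$, and the constants do not depend on $n$. For $f\in C_c^\infty$ and $v=G_If$, Lemma \ref{ito} shows that $v(t,M(t))+\int_{t_-}^tf(u,M(u))\dd u$ is a bounded martingale. By \eqref{emb} and duality, for exponents as in Lemma \ref{PDE} with $\nu>0$,
\begin{equation}\label{krylov}
\E\Big[\int_I\abs{f(t,M(t))}\dd t\,\Big|\,\F_{t_-}\Big]\leq C\abs I^{\nu/2}\norm f_{p',q',I},\qquad f\in L^{q'}_{p'}(I).
\end{equation}
For $f=\abs{b_n}$ and $(p',q')=(p,2)$, the right-hand side is at most $C\abs I^{1/2}$. Khasminskii's lemma on subintervals of length at most $(2C\lambda)^{-2}$ gives
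\[
\E\exp\Big(\lambda\int_I\abs{b_n(t,M(t))}\dd t\Big)\leq2e^{C\lambda^2\abs I},\qquad\lambda>0.
\]
Together with the exponential martingale inequality, this proves (iii) for $M$.

For (iv), let $f\in C_c^\infty$ be supported in the interior of $I\times\R^d$. Put $J:=[t_--\abs I,t_-]$ and $v:=G_{J\cup I}f$. Then $\E\int_If(t,M(t))\dd t=\E v(u,M(u))$ for every $u\in J$. Integrating $\partial_tv$ in time gives
\[
\sup_u\norm{v(u)}_{L^{p'}}\leq C\abs I^{1-1/q'}\norm f_{p',q',I}.
\]
Choose $\tilde q\in(q/2,q)$, so that $d/p'+2/\tilde q<2$. Then \eqref{krylov} with exponents $(p',\tilde q)$ yields
\[
\frac1{\abs J}\,\E\int_J\abs{v(u,M(u))}\dd u\leq C\abs I^{-d/(2p')}\sup_u\norm{v(u)}_{L^{p'}}.
\]
These three facts and duality prove (iv) for $M$.

\emph{Step 2: existence.} By (iii), the laws from Step 1 are tight. Let $P_{s,z}$ be a limit point. It inherits (iii), (iv) and the unconditional form of \eqref{krylov}. Let $\varphi\in C_c^\infty(\R^d)$ and let $L_n$ be the operator with drift $b_n$. Then $L_n\varphi\to L\varphi$ in $L^2_p$, and $L\varphi$ is an $L^2_p$-limit of continuous functions with compact support. Since \eqref{krylov} is uniform in $n$, $P_{s,z}$ solves the martingale problem for $L$ and is the law of a weak solution. The square integrability follows from (iv) with $f=\abs b^2$ and exponents $(p/2,q/2)$.

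\emph{Step 3: uniqueness.} For $f\in C_c^\infty$ put $v:=G_{[0,T]}f$ and consider the bounded continuous process
\[
v(t,\omega(t))+\int_s^tf(u,\omega(u))\dd u.
\]
By Lemma \ref{ito} it is a $P_{s,z}$-martingale on each $[s+\eps,T]$, hence on $[s,T]$. In the same way it is a martingale along $X$ from (i) when stopped at $\tau$. So the martingale problem defined by the pairs $(v,f)$ is solvable from every point. Each of its solutions satisfies $E\int_s^Tf(u,\omega(u))\dd u=Ev(s,\omega(s))$, which determines the one-dimensional marginals from the initial law. By the standard conditioning and concatenation arguments \cite[Sections 4.4 and 4.6]{EK}, the problem is well posed, its solutions form a measurable Markov family, and the stopped problem is well posed. This proves (i). The same use of Lemma \ref{ito} gives (ii) for smooth $f$, and \eqref{emb} and \eqref{krylov} extend it to all $f$.
\end{proof}

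Let $\pi_t(z,\cdot)$ be the law of $\omega(t)$ under $P_{0,z}$.
\begin{Lemma}\label{TV}
For every $\alpha\in(0,1)$ and $0<t\leq T$,
\[
\norm{\pi_t(z,\cdot)-\pi_t(z',\cdot)}_{TV}\leq C\big(\abs{z-z'}/\sqrt t\big)^\alpha.
\]
\end{Lemma}
\begin{proof}
We may assume $0<\eta:=\abs{z-z'}/\sqrt t\leq1$. For a Borel set $A$, put $F(u,w):=P_{u,w}(\omega(t)\in A)$. The Markov property gives
\[
\pi_t(z,A)=\frac1tE_{0,z}\int_0^tF(u,\omega(u))\dd u,
\]
and likewise for $z'$. For $N\geq2$, replace $F$ by $\tilde F(u,w):=F(u,w)\1_{\abs{w-z}\leq N\sqrt t}$. By Proposition \ref{markov}(iii), this changes each of the two expressions by at most $2e^{-c(N-1)^2}$.

Fix $\alpha'\in(\alpha,1)$ and take $p'=p$ and $q'\in[2,q)$ so close to $q$ that $\nu>\alpha'$. We have $\norm{\tilde F}_{p,q',[0,t]}\leq C(N\sqrt t)^{d/p}t^{1/q'}$. So Proposition \ref{markov}(ii), Lemma \ref{PDE} and \eqref{emb} give
\[
\abs{\pi_t(z,A)-\pi_t(z',A)}\leq CN^{d/p}\eta^{\alpha'}+4e^{-c(N-1)^2}.
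\]
Choose $N=2\eta^{-(\alpha'-\alpha)p/d}$.
\end{proof}

\subsection{Zvonkin's Transformation along Trajectories}
\begin{proof}[Proof of Theorem \ref{key}]
By Proposition \ref{markov}(i), we may work under $P_{0,z}$. Write $\ell:=\abs I$, $u_I=G_Ib$ and $g:=-\partial_tu_I-\Delta u_I$. Fix $q_1\in(2,q)$ so close to $q$ that
\[
0<\kappa:=\frac2{q_1}-\frac2q<\frac d{8pq}.
\]
Lemma \ref{PDE} and H\"older's inequality in time give
\begin{equation}\label{gbound}
\norm g_{p,q_1,I}+\norm{\nabla^2u_I}_{p,q_1,I}\leq C\ell^{\kappa/2}\norm b_{p,q,I}.
\end{equation}

\emph{Step 1: the function $\Lambda_I$.} Let $\phi_\lambda(z):=\lambda^{-d}(1+\abs z/\lambda)^{-d-1}$. Then
\begin{equation}\label{shift}
\phi_\lambda(z+w)\leq(1+\abs w/\lambda)^{d+1}\phi_\lambda(z).
\end{equation}
The kernel $k_s$ of $e^{s\Delta}$ satisfies $k_s+\sqrt s\,\abs{\nabla k_s}\leq C\phi_{\sqrt s}$. Therefore
\[
\abs{k_s(z)-k_s(z')}\leq Cs^{-1/2}\abs{z-z'}\big(\phi_{\sqrt s}(z)+\phi_{\sqrt s}(z')\big).
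\]
This is immediate for $\abs{z-z'}\geq\sqrt s$, and otherwise follows from the mean value theorem and \eqref{shift}. By \eqref{duhamel}, both pointwise bounds of the theorem hold with
\[
\Lambda_I(t,z):=C\int_t^{t_+}(s-t)^{-1/2}\big(\phi_{\sqrt{s-t}}*\abs{g(s)}\big)(z)\dd s.
\]
This function is lower semicontinuous by Fatou's lemma.

\emph{Step 2: decomposition into scales.} For $j\geq0$ and $0\leq i<4^j$, put
\[
\lambda_j:=2^{-j}\sqrt\ell,\qquad J_{ji}:=[t_-+i\lambda_j^2,\ t_-+(i+2)\lambda_j^2]\cap I,\qquad\gamma_{ji}:=\norm g_{p,q_1,J_{ji}},
\]
\[
O_{ji}:=\big(1+\lambda_j^{-1}\osc_{J_{ji}}\omega\big)^{d+1},\qquad
\Gamma_{ji}:=\frac1{\lambda_j}\int_{J_{ji}}\big(\phi_{\lambda_j}*\abs{g(s)}\big)(\omega(s))\dd s.
\]
If $s-t\in(\lambda_j^2/4,\lambda_j^2]$, then $\phi_{\sqrt{s-t}}\leq2^d\phi_{\lambda_j}$. Each interval $[t,t+\lambda_j^2]\cap I$ lies in some $J_{ji}$. Using \eqref{shift} to replace $\omega(t)$ by $\omega(s)$, we obtain
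\begin{equation}\label{scales}
\sup_{t\in I}\Lambda_I(t,\omega(t))\leq C\sum_{j\geq0}\max_iO_{ji}\Gamma_{ji}.
\end{equation}
By Proposition \ref{markov}(iii), every moment of $O_{ji}$ is bounded uniformly in $i$ and $j$.

\emph{Step 3: two bounds for $\Gamma_{ji}$.} H\"older's inequality in space and time gives the deterministic bound
\[
\Gamma_{ji}\leq C\lambda_j^{1-d/p-2/q_1}\gamma_{ji}=C\lambda_j^{-\kappa}\gamma_{ji}.
\]
The expectation is smaller. Define $q_0\in(1,2)$ by $1/q_0=1-d/(4p)$. Apply Proposition \ref{markov}(iv) on $I$ with exponents $(p,q_0)$, and note that $\norm{\phi_\lambda}_{L^1}$ does not depend on $\lambda$. This gives
\begin{align*}
E_{0,z}\Gamma_{ji}&\leq C\lambda_j^{-1}\ell^{-d/(4p)}\norm g_{p,q_0,J_{ji}}
\leq C\ell^{-d/(4p)}\lambda_j^{-1+2/q_0-2/q_1}\gamma_{ji}\\
&=C\,2^{-jd/(2p)}\lambda_j^{-\kappa}\gamma_{ji}.
\end{align*}
Combining the two bounds, $E_{0,z}\Gamma_{ji}^{4q}\leq C2^{-jd/(2p)}(\lambda_j^{-\kappa}\gamma_{ji})^{4q}$. By the Cauchy--Schwarz inequality,
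\[
\norm{O_{ji}\Gamma_{ji}}_{L^{2q}(P_{0,z})}\leq C2^{-jd/(8pq)}\lambda_j^{-\kappa}\gamma_{ji}.
\]

\emph{Step 4: summation.} For fixed $j$, almost every time lies in at most two of the $J_{ji}$. Since $2q\geq q_1$, it follows that $(\sum_i\gamma_{ji}^{2q})^{1/(2q)}\leq2\norm g_{p,q_1,I}$. Bounding the maximum by the $\ell^{2q}$-norm and using \eqref{gbound}, we get
\[
\big\lVert\max_iO_{ji}\Gamma_{ji}\big\rVert_{L^{2q}(P_{0,z})}\leq C\,2^{j(\kappa-d/(8pq))}\norm b_{p,q,I}.
\]
The right-hand side is summable in $j$, so \eqref{scales} proves \eqref{keyest}.
\end{proof}

\subsection{Examples}\label{examples}
The following examples concern the optimality of Theorem \ref{main}. In all of them $\sigma\equiv\mathrm{Id}$.
\begin{enumerate}
\item Let $d=1$, $b\equiv0$ and $B(t,x)=\1_{t<r}(1\wedge\abs{x(-r)}^\theta)$. For the constant initial segment $\delta\in[0,1]$, one has $X^\delta(t)=W(t)+\delta+r\delta^\theta$ for $t\geq r$. Hence $\norm{\mu^\delta_t-\mu^0_t}_{TV}\geq c\delta^\theta$ for small $\delta$, and the exponent in (c) cannot be increased.

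\item This example follows Galeati and Gerencs\'er \cite{GG}. Let $d/p+2/q>1$ and $B\equiv0$. For $\gamma\in(1/2,1)$ put $m(t):=t^{1-\gamma}/(1-\gamma)$ and
\[
b(t,z):=t^{-\gamma}\sgn(z_1)\1_{\abs z\leq2m(t)}\,e_1.
\]
If $\gamma$ is close to $1/2$, then $b\in L^q_p([0,T])$. By the law of the iterated logarithm, $\abs{W(t)}<m(t)$ for small $t>0$. So both processes $W\pm me_1$ solve \eqref{eq} up to a positive stopping time. The drift is bounded afterwards, so they extend to admissible weak solutions starting from $0$. Their laws differ.

\item The last example modifies the equation of Tsirelson \cite{Tsirelson}. The fractional part is replaced by a tent map, and the scales are adapted to $\rho$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{osgood}]
Put $\delta_k:=2^{-k}$ and $\ell_k:=8\delta_k/\rho(\delta_{k+1})$. The assumption on $\rho$ gives $\sum_k\ell_k<\infty$. Let $s_k:=\sum_{j\geq k}\ell_j$ and fix $k_0$ with $s_{k_0}\leq r$. With $\psi(\xi):=\operatorname{dist}(\xi,\mathbb Z)$, define for $k\geq k_0$ and $t\in[s_{k+1},s_k]$
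\[
B(t,x):=\frac{\rho(\delta_{k+1})}2\,\sin^2\Big(\pi\frac{t-s_{k+1}}{\ell_k}\Big)\,\psi\Big(\frac{x(s_{k+1}-t)-x(s_{k+2}-t)}{\delta_{k+1}}\Big),
\]
and $B(t,x):=0$ at all other times. This functional is bounded and jointly continuous. By concavity,
\[
\abs{B(t,x)-B(t,y)}\leq\rho(\delta_{k+1})\big(1\wedge\norm{x-y}_\infty/\delta_{k+1}\big)\leq\rho(\norm{x-y}_\infty).
\]
For a solution $X$, the variables $\xi_k:=(X(s_k)-X(s_{k+1}))/\delta_k\in\R/\mathbb Z$ satisfy
\begin{equation}\label{tent}
\xi_k=\frac{W(s_k)-W(s_{k+1})}{\delta_k}+2\psi(\xi_{k+1})\pmod1,\qquad k\geq k_0.
\end{equation}

Every map $\xi\mapsto w+2\psi(\xi)$ preserves the uniform law on $\R/\mathbb Z$. Given a Brownian motion $W$, Kolmogorov's extension theorem therefore provides a sequence $(\xi_k)_{k\geq k_0}$ that satisfies \eqref{tent} and in which each $\xi_k$ is uniform conditionally on $W$. The conditional law of $(\xi_j)_{j\geq k}$ depends only on $W|_{[0,s_k]}$. Hence $W$ remains a Brownian motion when $\xi_k$ is added to its filtration at time $s_k$, for every $k$.

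Let $X(t):=x(0)+W(t)+\int_0^t\beta(s)\dd s$, where $\beta$ is given by the formula for $B$ with $\xi_{k+1}$ as the argument of $\psi$. By \eqref{tent}, the rescaled increments of $X$ equal $\xi_k$ modulo $1$. So $X$ is a weak solution of \eqref{eq}. The variable $\xi_{k_0}$ is a function of $X$, is uniform, and is independent of $W$. Thus $X$ is not a function of $W$. Since $B$ is bounded, Girsanov's theorem shows that $(X,W)$ has the same law for all solutions. Hence none of them is strong.
\end{proof}

\section{Application to Delay Equations}
From now on we also assume \eqref{Cgrowth}.

\subsection{Outline of the Method}
As in Maslowski and Seidler \cite{MS} and in \cite{B2}, we add the functional drift by a change of measure. We keep $b$ in the reference process, however, because $\abs b^2$ need not be integrable along the path near time $0$. The Markov property then transfers regularity from $\R^d$ to $\Co$, as in \cite{RRG}. To apply it, we replace the path on $[0,\eps]$ by a straight line. Comparing these replacements for a geometric sequence of $\eps$ gives the exponent $\theta$.

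For pathwise uniqueness we use a separate Zvonkin transformation on each interval of a partition that accumulates geometrically at $0$. By Theorem \ref{key}, with high probability all these maps almost preserve the distance between two solutions. That distance then grows by a factor of order at most $s^{-1/3}$ after time $s$, while at time $s$ it is only about $s^{1/2}$. The exponential multiplier and the maximal functions are used as in \cite{FF,Zhang}. The idea of using a Lipschitz bound only along typical trajectories is in the spirit of Crippa and De Lellis \cite{CDL}.

\subsection{A-priori Estimates, Existence and Uniqueness in Law}
Let $W$ be the Brownian motion driving the canonical process under $P_{s,z}$. For a progressively measurable $\beta$ on path space, put
\[
D^\beta(t):=\exp\Big(\int_s^t(\sigma^{-1}\beta)\cdot\mathrm{d}W-\frac12\int_s^t\abs{\sigma^{-1}\beta}^2\dd u\Big),\qquad P^\beta_{s,z}:=D^\beta(T)P_{s,z}.
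\]
We denote relative entropy by $\Ent$ and recall that $E_QF\leq\Ent(Q|P)+\log E_Pe^F$. In particular,
\begin{equation}\label{entset}
Q(A)\leq\frac{\Ent(Q|P)+\log2}{\log(1/P(A))}.
\end{equation}
Estimates like \eqref{pinsker} below are familiar from generalized couplings, see \cite{BKS}.

\begin{Lemma}\label{girsanov}
Let $R\geq1$ and let $\abs{\beta(t,\omega)}$ and $\abs{\beta'(t,\omega)}$ be bounded by $C_B(R+\sup_{[s,t]}\abs\omega)$. Then $P^\beta_{s,z}$ is a probability measure. For all $I\subset[s,T]$, with $C$ independent of $R$, $\beta$ and $\beta'$,
\begin{gather}
\Ent(P^\beta_{s,z}|P_{s,z})\leq C(R+\abs z)^2,\qquad E^\beta_{s,z}(\osc_I\omega)^2\leq C\abs I(R+\abs z)^2,\label{entropy}\\
\norm{P^\beta_{s,z}-P^{\beta'}_{s,z}}_{TV}\leq C\Big(E^\beta_{s,z}\Big[1\wedge\int_s^T\abs{\beta-\beta'}^2\dd t\Big]\Big)^{1/2}.\label{pinsker}
\end{gather}
\end{Lemma}
\begin{proof}
Let $\tau_n$ be the exit time from the ball of radius $n$, and put $Q_n:=D^\beta(\tau_n\wedge T)P_{s,z}$. The entropy of $Q_n$ on $\F_t$ is
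\[
h_n(t)=\frac12E_{Q_n}\int_s^{t\wedge\tau_n}\abs{\sigma^{-1}\beta}^2\dd u<\infty.
\]
The entropy inequality and Proposition \ref{markov}(iii) give $E_{Q_n}(\osc_{[s,t]}\omega)^2\leq C(1+h_n(t))$. Hence
\[
h_n(t)\leq C\int_s^t\big((R+\abs z)^2+h_n(u)\big)\dd u,
\]
and $h_n(T)\leq C(R+\abs z)^2$ by Gronwall's lemma. The densities are therefore uniformly integrable, so $D^\beta$ is a martingale. The first bound in \eqref{entropy} follows by Fatou's lemma. The second follows from the entropy inequality with $F=c(\osc_I\omega)^2/\abs I$.

Let $e$ be the expectation in \eqref{pinsker}, and let $\tau$ be the minimum of $T$ and the time at which $\int\abs{\beta-\beta'}^2\dd t$ reaches $1$. Let $\beta''$ equal $\beta'$ up to $\tau$ and $\beta$ afterwards. Omitting the indices $s,z$, we have $\Ent(P^\beta|P^{\beta''})\leq Ce$. By Pinsker's inequality, $\norm{P^\beta-P^{\beta''}}_{TV}\leq C\sqrt e$. The measures $P^{\beta''}$ and $P^{\beta'}$ agree on $\F_\tau$, so
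\[
\norm{P^{\beta''}-P^{\beta'}}_{TV}\leq P^{\beta''}(\tau<T)\leq P^\beta(\tau<T)+C\sqrt e\leq C\sqrt e.\qedhere
\]
\end{proof}

If $\omega(0)=x(0)$, let $x\oplus\omega$ be the path equal to $x$ on $[-r,0]$ and to $\omega$ on $[0,T]$. Put
\[
\beta_x(t,\omega):=B(t,(x\oplus\omega)_t),\qquad\Q^x:=P^{\beta_x}_{0,x(0)}.
\]

\begin{Proposition}\label{weak}
Equation \eqref{eq} has a global admissible weak solution. On $[0,T]$, every admissible solution has the law $\Q^x$.
\end{Proposition}
\begin{proof}
By Girsanov's theorem, $x\oplus\omega$ is a weak solution under $\Q^x$. It is admissible because $\Q^x\ll P_{0,x(0)}$. Conversely, let $X$ be an admissible solution and let $\tau_n$ be the minimum of $T$ and its exit time from the ball of radius $n$. Up to $\tau_n$ the functional drift is bounded, so an equivalent change of measure removes it there. Proposition \ref{markov}(i) identifies the law of the stopped process under the new measure. The density of the original measure is $D^{\beta_x}(\tau_n)$, evaluated along $X$. Thus the law of $X$ agrees with $\Q^x$ up to $\tau_n$, and we let $n\to\infty$. The laws for different $T$ are consistent, which gives a global solution.
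\end{proof}

\subsection{Pathwise Uniqueness}
\begin{Theorem}\label{pathwise}
Under \eqref{Cstrong}, two admissible solutions $X,Y$ of \eqref{eq} with the same initial segment $x$ and the same Brownian motion are indistinguishable. Consequently, admissible solutions are strong.
\end{Theorem}
\begin{proof}
Put $Z:=X-Y$, $Z^*(t):=\sup_{s\leq t}\abs{Z(s)}$ and $P:=P_{0,x(0)}$. By Proposition \ref{weak}, the laws of $X$ and $Y$ are absolutely continuous with respect to $P$.

\emph{Step 1: the partition.} For $n\geq1$ let $t_k:=2^{-k}T/n$, $k\geq0$. Let $\mathcal I_n$ consist of the intervals $I_k:=[t_k,t_{k-1}]$, $k\geq1$, and $[jT/n,(j+1)T/n]$, $1\leq j<n$. Theorem \ref{key} applies to each of them, so
\[
P\Big(\sup_{I\in\mathcal I_n}\sup_{t\in I}\Lambda_I(t,\omega(t))>\frac1{20}\Big)\leq C\sum_{I\in\mathcal I_n}\norm b_{p,q,I}^{2q}\leq C\norm b^q_{p,q,[0,T]}\sup_{I\in\mathcal I_n}\norm b^q_{p,q,I}.
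\]
This tends to $0$ as $n\to\infty$. Call $t\in I$ \emph{good} if
\[
\Lambda_I(t,X(t))+\Lambda_I(t,Y(t))\leq1/10.
\]
Let $\Omega_n$ be the event that all times of all $I\in\mathcal I_n$ are good. By absolute continuity, $\Prob(\Omega_n)\to1$. It thus suffices to fix $n$ and to show that $Z\equiv0$ almost surely on $\Omega_n$.

\emph{Step 2: the weight.} With the maximal operator $\mathcal M$, define for $t\in I\in\mathcal I_n$
\[
K_I(t,z):=1+h(t,z)+\mathcal M\abs{\nabla^2u_I(t)}(z),\qquad K(t):=K_I(t,X(t))+K_I(t,Y(t)).
\]
Apply Proposition \ref{markov}(iv) to $h^2$ with exponents $(p/2,q/2)$, for which $\nu=0$. Apply it to $(\mathcal M\abs{\nabla^2u_I})^2$ with exponents $(p/2,q_1/2)$, for which $\nu/2=-\kappa$. With Lemma \ref{HL} and \eqref{gbound}, this gives
\[
E_P\int_IK_I(t,\omega(t))^2\dd t\leq C\big(\abs I+\norm h^2_{p,q,I}+\norm b^2_{p,q,I}\big).
\]
For $I=I_k$, the right-hand side is a sequence in $\ell^{q/2}$, and $1<q/2<\infty$. It is therefore summable against $1/k$. Hence $\sum_kk^{-1}\int_{I_k}K_{I_k}(t,\omega(t))^2\dd t<\infty$ $P$-almost surely. Absolute continuity and Kronecker's lemma yield
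\begin{equation}\label{sublinear}
\int_{t_k}^TK(t)^2\dd t=o(k)\qquad\text{almost surely.}
\end{equation}

\emph{Step 3: the estimate on one interval.} On $I\in\mathcal I_n$, write $u=u_I$ and $\tilde Z(t):=Z(t)+u(t,X(t))-u(t,Y(t))$. We suppress the time argument where convenient. Lemma \ref{ito} gives $\mathrm{d}\tilde Z=\Sigma\dd W+(V_1+V_2)\dd t$, where
\begin{align*}
\Sigma&:=(\mathrm{Id}+\nabla u(X))\sigma(X)-(\mathrm{Id}+\nabla u(Y))\sigma(Y),\\
V_1&:=(\nabla u(X)-\nabla u(Y))B(t,X_t),\\
V_2&:=(\mathrm{Id}+\nabla u(Y))\big(B(t,X_t)-B(t,Y_t)\big).
\end{align*}
At good times, \eqref{lip} gives $\frac9{10}\abs Z\leq\abs{\tilde Z}\leq\frac{11}{10}\abs Z$. At almost every good time, the gradient bound of Theorem \ref{key}, Lemma \ref{HL} and \eqref{Cstrong} give
\[
\norm\Sigma_{HS}\leq CK\abs{\tilde Z},\qquad\abs{V_1}\leq CK\abs{B(t,X_t)}\abs{\tilde Z},\qquad\abs{V_2}\leq\tfrac{11}{10}\rho(Z^*).
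\]
Let $\chi(t)$ be the indicator of the event that $t$ is good and $\tilde Z(t)\neq0$. Define the increments of continuous processes $N$, $A$ and $\Theta$ on $(0,T]$ by
\[
\mathrm{d}N=2\chi\frac{\tilde Z^\top\Sigma\dd W}{\abs{\tilde Z}^2},\qquad
\mathrm{d}A=\chi\frac{\norm\Sigma_{HS}^2+2\tilde Z\cdot V_1}{\abs{\tilde Z}^2}\dd t,\qquad
\mathrm{d}\Theta=\mathrm{d}N-\tfrac12\mathrm{d}\langle N\rangle+\mathrm{d}A.
\]
They are well defined, because
\begin{equation}\label{rates}
\mathrm{d}\langle N\rangle+\abs{\mathrm{d}A}\leq C\big(K^2+\abs{B(t,X_t)}^2\big)\dd t.
\end{equation}
By It\^o's formula, almost surely on $\Omega_n$,
\[
\mathrm{d}\big(e^{-\Theta}\abs{\tilde Z}^2\big)=2e^{-\Theta}\tilde Z\cdot V_2\dd t\qquad\text{on }I.
\]
Indeed, the integrands of all other terms vanish at almost every good time, including the times with $\tilde Z=0$. These terms thus vanish on $\Omega_n$, by the local property of the It\^o integral.

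The identity is unaffected by adding a constant to $\Theta$, so we now normalize $\Theta(T)=0$ path by path. It implies that $e^{-\Theta/2}\abs{\tilde Z}$ increases by at most $\int e^{-\Theta/2}\abs{V_2}\dd t$. Hence $U:=e^{-\Theta/2}\abs Z$ satisfies, on $\Omega_n$ and for $s\leq t$ in $I$,
\begin{equation}\label{onestep}
U(t)\leq\frac{11}9\Big(U(s)+\int_s^te^{-\Theta(s')/2}\rho(Z^*(s'))\dd s'\Big).
\end{equation}

\emph{Step 4: conclusion.} For each $\eps>0$, the exponential martingale inequality gives
\[
\Prob\Big(\sup_{[t_k,T]}\abs{N-N(t_k)}\geq\eps k,\ \langle N\rangle(T)-\langle N\rangle(t_k)\leq k\Big)\leq2e^{-\eps^2k/2}.
\]
By the Borel--Cantelli lemma, \eqref{sublinear} and \eqref{rates}, we get $\sup_{[t_k,T]}\abs\Theta=o(k)$ almost surely.

The interval $[t_k,T]$ is the union of fewer than $n+k$ members of $\mathcal I_n$, and $11/9<2^{1/3}$. Iterating \eqref{onestep}, we find an almost surely finite random constant $\Xi$ such that, on $\Omega_n$, for all $k$ and $t\in[t_k,T]$,
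\[
\abs{Z(t)}\leq\Xi\Big(2^{k/3}\abs{Z(t_k)}+\int_0^ts^{-1/3}\rho(Z^*(s))\dd s\Big).
\]
By Proposition \ref{markov}(iii) and the Borel--Cantelli lemma, $2^{k/3}\osc_{[0,t_k]}\omega\to0$ $P$-almost surely. So $2^{k/3}\abs{Z(t_k)}\to0$ almost surely, and letting $k\to\infty$ gives
\[
Z^*(t)\leq\Xi\int_0^ts^{-1/3}\rho(Z^*(s))\dd s.
\]
Since $s^{-1/3}$ is integrable and $\int_0^1\mathrm{d}u/\rho(u)=\infty$, Osgood's lemma yields $Z^*\equiv0$ on $\Omega_n$.

Admissibility is a property of the law. The argument of Yamada and Watanabe \cite{YW} therefore applies within this class and shows that the solution is strong.
\end{proof}

\subsection{Strong Feller Property}
Fix $x\in\Co$. For $0<\eps\leq T$, let $\F^\eps:=\sigma(\omega(s):\eps\leq s\leq T)$. Let $\Pi_\eps\omega$ be the continuous path that equals $x$ on $[-r,0]$, is affine on $[0,\eps]$ and equals $\omega$ on $[\eps,T]$. Define
\[
\beta^\eps(t,\omega):=\1_{t\geq\eps}B(t,(\Pi_\eps\omega)_t),\qquad
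e(y,\eps):=E_{\Q^y}\Big[1\wedge\int_0^T\abs{\beta_y-\beta^\eps}^2\dd t\Big].
\]
If $\eps\leq\eps'$, then $\beta^{\eps'}$ vanishes before $\eps$ and depends only on $\omega|_{[\eps,T]}$. By the Markov property,
\begin{equation}\label{factor}
P^{\beta^{\eps'}}_{0,z}(A)=\int P^{\beta^{\eps'}}_{\eps,w}(A)\,\pi_\eps(z,\mathrm{d}w),\qquad A\in\F^\eps.
\end{equation}
If $\omega(0)=y(0)$, then
\begin{equation}\label{close}
\norm{y\oplus\omega-\Pi_\eps\omega}_\infty\leq\norm{x-y}_\infty+\osc_{[0,\eps]}\omega,\qquad\beta_y(t,\omega)=\beta^\eps(t,\omega)\ \text{ for }t\geq r+\eps.
\end{equation}

\begin{Lemma}\label{tail}
Assume \eqref{Ccont}. Then $e(y,\eps)\to0$ as $(y,\eps)\to(x,0)$. For every $\eps_0>0$, $\Q^y\to\Q^x$ in total variation on $\F^{\eps_0}$ as $y\to x$.
\end{Lemma}
\begin{proof}
Let $(y_n,\eps_n)\to(x,0)$. The measures $P_{0,y_n(0)}$ are tight by Proposition \ref{markov}(iii). By \eqref{entset} and \eqref{entropy}, so are the $\Q^{y_n}$. Along a subsequence, Skorokhod's theorem provides paths $\omega_n$ with laws $\Q^{y_n}$ that converge uniformly almost surely. By \eqref{close}, $y_n\oplus\omega_n$ and $\Pi_{\eps_n}\omega_n$ have the same limit. Thus $(\beta_{y_n}-\beta^{\eps_n})(t,\omega_n)\to0$ for $0<t<r$ by \eqref{Ccont}, and for $t>r$ by \eqref{close}. Condition \eqref{Cgrowth} and dominated convergence prove the first claim.

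For $\eps\leq\eps_0$ and $A\in\F^{\eps_0}$, the estimate \eqref{pinsker}, the identity \eqref{factor} and Lemma \ref{TV} give
\[
\abs{\Q^y(A)-\Q^x(A)}\leq C\Big(e(y,\eps)^{1/2}+e(x,\eps)^{1/2}+\big(\norm{x-y}_\infty/\sqrt\eps\big)^{1/2}\Big).
\]
Choose $\eps=\norm{x-y}_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness in law are contained in Proposition \ref{weak}. Let $r<t\leq T$. The segment $\omega_t$ is $\F^{t-r}$-measurable, so (b) follows from Lemma \ref{tail}.

\emph{Proof of (a).} Choose continuous $f_j$ with $\norm{f_j}_\infty\leq\norm f_\infty$ and $f_j(\omega_t)\to f(\omega_t)$ in $P_{0,x(0)}$-probability. For $\eta>0$, put $A_j:=\{\abs{f-f_j}(\omega_t)>\eta\}\in\F^{t-r}$. The Markov property and Lemma \ref{TV} give $P_{0,y_n(0)}(A_j)\to P_{0,x(0)}(A_j)$ as $n\to\infty$. By \eqref{entset} and \eqref{entropy},
\[
\lim_{j\to\infty}\limsup_{n\to\infty}\big(\Q^{y_n}(A_j)+\Q^x(A_j)\big)=0.
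\]
Weak convergence applies to each $f_j$. Hence $\limsup_n\abs{\int f\dd\mu_t^{y_n}-\int f\dd\mu^x_t}\leq2\eta$.

\emph{Proof of (c).} Constants may now depend on $R$. Put $\delta:=\norm{x-y}_\infty$ and $\eps_*:=1\wedge(t-r)$. We may assume $0<\delta^2\leq\eps_*$. Let $\eps_k:=4^k\delta^2$ and let $m$ be the largest index with $\eps_m\leq\eps_*$. For $A\in\F^{\eps_*}$ define
\[
\Delta_k:=P^{\beta^{\eps_k}}_{0,y(0)}(A)-P^{\beta^{\eps_k}}_{0,x(0)}(A),\qquad0\leq k\leq m.
\]
To estimate $e(y,\delta^2)$, use \eqref{Cgrowth} on $[0,\delta^2]\cup[r,r+\delta^2]$, and the H\"older condition and \eqref{close} at the other times. With \eqref{entropy} this gives $e(y,\delta^2)\leq C\delta^{2\theta}$, and the same bound holds for $e(x,\delta^2)$. So \eqref{pinsker}, \eqref{factor} and Lemma \ref{TV} yield
\begin{equation}\label{ends}
\abs{\Q^y(A)-\Q^x(A)-\Delta_0}\leq C\delta^\theta,\qquad\abs{\Delta_m}\leq C(\delta/\sqrt{\eps_*})^\theta.
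\end{equation}

Now let $k<m$ and $\eps:=\eps_k$. By \eqref{factor},
\[
\Delta_k-\Delta_{k+1}=\int F(w)\,\big(\pi_\eps(y(0),\mathrm{d}w)-\pi_\eps(x(0),\mathrm{d}w)\big),\qquad F(w):=P^{\beta^\eps}_{\eps,w}(A)-P^{\beta^{4\eps}}_{\eps,w}(A).
\]
Put $\zeta(w):=1+\abs{w-x(0)}/\sqrt\eps$, so that $1+\abs w\leq C\zeta(w)$. If $\omega(\eps)=w$, then
\[
\norm{\Pi_\eps\omega-\Pi_{4\eps}\omega}_\infty\leq\abs{w-x(0)}+\osc_{[\eps,4\eps]}\omega.
\]
By \eqref{entropy}, the second moment of this distance under $P^{\beta^\eps}_{\eps,w}$ is at most $C\eps\zeta(w)^2$. The drifts $\beta^\eps$ and $\beta^{4\eps}$ agree after time $r+4\eps$. We use \eqref{Cgrowth} on $[\eps,4\eps]\cup[r,r+4\eps]$ and the H\"older condition at the remaining times. This gives
\[
E^{\beta^\eps}_{\eps,w}\int_\eps^T\abs{\beta^\eps-\beta^{4\eps}}^2\dd s\leq C\eps^\theta\zeta(w)^2,
\]
and so $\abs{F(w)}\leq C\eps^{\theta/2}\zeta(w)$ by \eqref{pinsker}.

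Since $\delta\leq\sqrt\eps$, Proposition \ref{markov}(iii) bounds every moment of $\zeta$ under $\pi_\eps(x(0),\cdot)$ and $\pi_\eps(y(0),\cdot)$, uniformly in $k$. Fix $\theta<\alpha<\alpha'<1$. H\"older's inequality and Lemma \ref{TV} with exponent $\alpha'$ give
\[
\abs{\Delta_k-\Delta_{k+1}}\leq C\eps^{\theta/2}\norm{\pi_\eps(y(0),\cdot)-\pi_\eps(x(0),\cdot)}_{TV}^{\alpha/\alpha'}\leq C\delta^\theta2^{-k(\alpha-\theta)}.
\]
Summing over $k$ and using \eqref{ends} proves (c).

\emph{Proof of (d).} Theorem \ref{pathwise} gives pathwise uniqueness and strong solutions $X^y$ for a common Brownian motion $W$. Condition \eqref{Cstrong} implies \eqref{Ccont}. Let $y_n\to x$ and define
\[
\Psi_\eps(\omega):=\Big(\Pi_\eps\omega,\ \int_\eps^{\cdot\vee\eps}\sigma(s,\omega(s))^{-1}\big[\mathrm{d}\omega(s)-b(s,\omega(s))\dd s-\beta^\eps(s,\omega)\dd s\big]\Big).
\]
We choose one $\F^\eps$-measurable version of $\Psi_\eps$ for the countably many laws $\Q^x$ and $\Q^{y_n}$. Along $X^y$, its second component differs from $W$ by at most
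\[
\osc_{[0,\eps]}W+C\int_0^T\abs{\beta_y-\beta^\eps}\dd s.
\]
By Lemma \ref{tail}, \eqref{close} and \eqref{entropy}, $\Psi_\eps(X^{y_n})-(X^{y_n},W)\to0$ uniformly in probability as $n\to\infty$ and $\eps\to0$. The same holds with $x$ in place of $y_n$. For fixed $\eps$, Lemma \ref{tail} shows that the law of $\Psi_\eps(X^{y_n})$ converges to that of $\Psi_\eps(X^x)$. Hence $(X^{y_n},W)\to(X^x,W)$ in law.

Let $\eta>0$. Since $X^x$ is a measurable function of $W$, there is a continuous map $\Phi$ with $\E[1\wedge\norm{X^x-\Phi(W)}_\infty]<\eta$, where the norm is taken over $[-r,T]$. By the joint convergence in law, $\E[1\wedge\norm{X^{y_n}-\Phi(W)}_\infty]<\eta$ for large $n$. Thus $X^{y_n}\to X^x$ in probability.

The last assertion is now an instance of \cite[Theorem 1.7]{B2}, and we include the short argument. Choose a continuous $\tilde f$ with $\norm{\tilde f}_\infty\leq\norm f_\infty$ and $\int\abs{f-\tilde f}\dd\mu^x_t<\eta$. Then
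\[
\E\abs{f(X^{y_n}_t)-f(X^x_t)}\leq\E\abs{\tilde f(X^{y_n}_t)-\tilde f(X^x_t)}+2\eta+2\norm f_\infty\norm{\mu^{y_n}_t-\mu^x_t}_{TV}.
\]
By the convergence in probability and (b), the right-hand side tends to $2\eta$.
\end{proof}

\appendix
\section{Appendix}
\begin{Theorem}\label{DK}
Assume \eqref{Csigma}. Let $p',q'\in(1,\infty)$, $I\subset[0,T]$ and $f\in L^{q'}_{p'}(I)$. There is a unique $v\in H^{q'}_{2,p'}(I)$ with
\[
\partial_tv+\tfrac12\sum_{i,j}a^{ij}\partial_i\partial_jv+f=0,\qquad v(t_+)=0.
\]
It satisfies $\norm v_{H^{q'}_{2,p'}(I)}\leq C\norm f_{p',q',I}$, where $C$ depends only on $d,p',q',T,C_\sigma$ and the rate of convergence in \eqref{Csigma}. If $f$ belongs to several of these spaces, the solutions coincide.
\end{Theorem}
\begin{proof}
See Dong and Kim \cite[Sections 6 and 8]{DK1} and \cite{DK2}. The last statement follows from the estimate by the method of continuity in the intersection of the spaces, starting from the heat equation.
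\end{proof}

\begin{Theorem}\label{Krylov}
Let $\sigma$ be bounded and measurable, with $\sigma\sigma^\top$ uniformly elliptic.
\begin{enumerate}
\item For every bounded measurable $b'$, the equation $\mathrm{d}M=b'(t,M)\dd t+\sigma(t,M)\dd W$ has a weak solution from every initial point.
\item If $\mathrm{d}X=\beta\dd t+\sigma(t,X)\dd W$ up to a stopping time, with bounded $\beta$, then It\^o's formula holds up to that time for the continuous version of every $v\in H^{d+1}_{2,d+1}(I)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
See \cite[Sections 2.6 and 2.10]{KrylovBook}.
\end{proof}

\begin{Lemma}\label{HL}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\R^d$. It is bounded on $L^p$ for $p>1$. For every continuous $\varphi\in W^{1,1}_{loc}(\R^d)$ and all $z\neq z'$,
\[
\abs{\varphi(z)-\varphi(z')}\leq C_d\abs{z-z'}\big(\mathcal M\abs{\nabla\varphi}(z)+\mathcal M\abs{\nabla\varphi}(z')\big).
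\]
\end{Lemma}
\begin{proof}
See \cite[Appendix A]{CDL}. The inequality holds at all Lebesgue points of $\varphi$, hence everywhere.
\end{proof}

\end{document}
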